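\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\res}{\mathord{\restriction}}
\newcommand{\CCWS}{\mathrm{CC{+}WS}}

\title{Formula caching does not simulate resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper compares resolution with the proof systems introduced by Beame, Impagliazzo, Pitassi and Segerlind to model backtracking search with a cache of unsatisfiable formulas. The main result is that caching, even with weakening and subsumption, does not polynomially simulate resolution. For every $\epsilon>0$, there are explicit sets of clauses with bounded-width resolution refutations of size at most $L$ whose caching refutations all have size at least $2^{L/\log^{1+\epsilon}L}$. There are also sets of clauses in $N$ variables with polynomial-size resolution refutations that require caching refutations of size $2^{\Omega(N)}$.
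\end{abstract}

\section*{Introduction}

A backtracking search for a satisfying assignment can remember its failures in two ways. It can record a clause that explains the failure, or it can record the simplified formula on which it failed, and abandon any later branch that leads to the same formula or a stronger one. The first method, clause learning, is as powerful as general resolution when restarts are allowed \cite{PD,AFT}. The second method, formula caching, was analysed by Beame, Impagliazzo, Pitassi and Segerlind \cite{BIPS}. They showed that its stronger forms simulate regular resolution, and on some inputs are exponentially more efficient than general resolution.

These results leave room for the possibility that caching simulates general resolution as well. As far as we know, this question has remained open. The main theorem below, Theorem \ref{main}, answers it in the negative, even for the system $\CCWS$ that allows unlimited use of weakening and subsumption. The separation is close to the largest possible, whether it is measured by the size of the resolution refutation or by the number of variables.

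The first three sections define caching refutations, interpret them as strategies in a game, and review earlier work. The remaining sections construct the examples and prove the upper and lower bounds.

\section{Resolution proofs and caching proofs}

A \emph{clause} is a finite set of literals, read as their disjunction, and its \emph{width} is its cardinality. The empty clause is written $\Lambda$. The \emph{resolution rule} infers $C\vee D$ from $C\vee x$ and $D\vee\neg x$. A \emph{resolution refutation} of a set of clauses $\Sigma$ is a derivation of $\Lambda$ from $\Sigma$ by this rule. Its \emph{size} is the number of clauses in it, and its \emph{width} is the largest width of one of them. It is \emph{regular} if no variable is resolved upon twice along a path.

An \emph{assignment} is a partial function from variables to $\{0,1\}$. We identify an assignment $\rho$ with the set of literals that it makes true, and write $\neg\rho$ for the clause consisting of their negations. The set $\Sigma\res\rho$ is obtained from $\Sigma$ by deleting the clauses containing a true literal, and removing the false literals from the others. We write $[n]$ for $\{1,\dots,n\}$; logarithms are to base two.

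A set of clauses $\Sigma$ \emph{subsumes} a set $\Theta$, written $\Sigma\preceq\Theta$, if every clause of $\Theta$ contains a clause of $\Sigma$. This relation is reflexive and transitive. If $\Sigma\preceq\Theta$ and $\Theta$ is contradictory, then so is $\Sigma$. The relation is also preserved by restriction:
\begin{equation}\label{preserve}
\Sigma\preceq\Theta\quad\text{implies}\quad \Sigma\res\rho\preceq\Theta\res\rho .
\end{equation}
Indeed, if $C\subseteq D$ and $D$ has no true literal, then neither has $C$, and the inclusion survives the removal of false literals.

\begin{defi}\label{caching}
A \emph{caching refutation} of $\Sigma$ is a sequence $\Theta_1,\dots,\Theta_s=\Sigma$ of sets of clauses, called \emph{lines}, in which each $\Theta_i$ satisfies one of the following conditions:
\begin{enumerate}[(1)]
\item $\Lambda\in\Theta_i$;
\item There are a variable $x$ and indices $j_0,j_1<i$ such that $\Theta_i\res(x=\nu)\preceq\Theta_{j_\nu}$ for $\nu=0,1$.
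\end{enumerate}
The \emph{size} of the refutation is $|\Theta_1|+\dots+|\Theta_s|$.
\end{defi}

By induction, every line is contradictory. A line that subsumes an earlier line satisfies (2), with $x$ a variable not occurring in it. The lines may contain arbitrary clauses, including clauses in new variables.

The contradiction caching system $\CCWS$ of \cite{BIPS} has the axiom $\{\Lambda\}$ and the following rules.
\begin{enumerate}[(1)]
\item \emph{Branching}: from $\Theta\res(x=0)$ and $\Theta\res(x=1)$, infer $\Theta$.
\item \emph{Weakening}: from $\Theta$, infer $\Theta\cup\Psi$.
\item \emph{Subsumption}: from $\Theta\cup\{C\}$, infer $\Theta\cup\{D\}$, where $D\subseteq C$.
\end{enumerate}
Thus every $\CCWS$ refutation is a caching refutation. In these rules a premiss has at most one more clause than the conclusion. Hence a $\CCWS$ refutation of $\Sigma$ with $s$ lines, all of them used, has size at most $s(|\Sigma|+s)$, and our lower bounds on size give exponential lower bounds on the number of lines as well.

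\begin{exa}\label{example}
Consider a backtracking procedure that stores the formulas it has refuted, and returns from a recursive call when the current formula contains $\Lambda$ or subsumes a stored formula. If we list the formulas in the order in which they are refuted, we obtain a caching refutation. This remains true if the procedure uses unit propagation, which is a case of branching, or if it deletes clauses, for instance by passing to a component of the formula as in \cite{BDP}.

The procedure may even eliminate variables in the manner of Davis and Putnam. If $\Theta'$ results from $\Theta$ by replacing the clauses containing $x$ or $\neg x$ by their resolvents on $x$, then both $\Theta\res(x=0)$ and $\Theta\res(x=1)$ subsume $\Theta'$.
\end{exa}

\section{A game for caching refutations}\label{game}

Fix a caching refutation $\Theta_1,\dots,\Theta_s$ of a set of clauses $\Sigma$ whose variables lie in a set $Z$. For each line not containing $\Lambda$, fix a variable and two indices as in Definition \ref{caching}. The refutation then supplies a strategy for a \emph{Prover}, who asks an \emph{Adversary} for the values of variables.

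A \emph{position} is a pair $(i,\rho)$, where $\rho$ is an assignment to some of the variables in $Z$. Play begins at $(s,\emptyset)$, and ends if it reaches a line containing $\Lambda$. At any other position $(i,\rho)$, let $x,j_0,j_1$ be the data for the line $\Theta_i$. If $x\in Z$ and $\rho(x)$ is undefined, the Prover queries $x$, the Adversary answers with a value $\nu$, and the new position is $(j_\nu,\rho\cup\{x=\nu\})$. Otherwise there is no query, and the new position is $(j_0,\rho)$. The line number decreases at every move.

If $\beta$ is a total assignment, let $\beta[\rho]$ be the total assignment that agrees with $\rho$ where $\rho$ is defined, and with $\beta$ elsewhere. Variables outside $Z$ are always given the value $0$ by a total assignment.

\begin{lem}\label{position}
Let $(i,\rho)$ be a position reached in the game.
\begin{enumerate}[\em(1)]
\item $\Sigma\res\rho\preceq\Theta_i$.
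\item If a total assignment $\beta$ falsifies $D\in\Theta_i$, then $\beta[\rho]$ falsifies a clause $C\in\Sigma$ such that every literal of $C$ not assigned by $\rho$ belongs to $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part holds at the initial position. If it holds at $(i,\rho)$, then by (\ref{preserve}),
\[
(\Sigma\res\rho)\res(x=\nu)\preceq\Theta_i\res(x=\nu)\preceq\Theta_{j_\nu}\qquad(\nu=0,1).
\]
This proves it at the next position when there is a query. When there is no query, $x$ does not occur in $\Sigma\res\rho$, so the left-hand side is $\Sigma\res\rho$ itself.

By the first part, there is a clause $C\in\Sigma$, not satisfied by $\rho$, whose unassigned literals all lie in $D$. Its assigned literals are false under $\rho$, and the others are false under $\beta$. This proves the second part.
\end{proof}

Two plays that reach the same line need not have queried the same variables, because a line may mention variables that have already been assigned. The lower bound argument has to allow for this.

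\section{Caching, regularity and general resolution}

The known relations between caching and resolution include the following.

\begin{thm}[Beame, Impagliazzo, Pitassi and Segerlind \cite{BIPS}]\label{bips}
\leavevmode
\begin{enumerate}[\em(1)]
\item $\CCWS$ polynomially simulates regular resolution.
\item There are sets of clauses that have polynomial-size $\CCWS$ refutations, but require resolution refutations of exponential size.
\end{enumerate}
\end{thm}

The same authors consider an additional rule of \emph{restriction}, which infers $\Theta\res(x=\nu)$ from $\Theta$. With this rule, general resolution is easily simulated. If $A$ is a resolvent on $x$ of two clauses in $\Sigma$, then $\Sigma\res(x=\nu)$ subsumes $(\Sigma\cup\{A\})\res(x=\nu)$ for both values of $\nu$, so $\Sigma$ can be derived from $\Sigma\cup\{A\}$. The question is whether a simulation is possible without restriction.

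There is a limit to how large a separation can be.

\begin{thm}[Ben-Sasson, Impagliazzo and Wigderson \cite{BIW}]\label{biw}
A set of clauses with a resolution refutation of size $L$ has a tree-like resolution refutation of size $2^{O(L\log\log L/\log L)}$.
\end{thm}

A tree-like refutation of $\Sigma$ yields a backtracking search tree of no greater size, and hence a caching refutation that is larger by a factor of at most $|\Sigma|$.

In view of Theorem \ref{bips}, our examples must separate regular from general resolution. Goerdt \cite{Goerdt} proved a superpolynomial separation of those two systems. Alekhnovich, Johannsen, Pitassi and Urquhart \cite{AJPU} proved an exponential one, later improved by Urquhart \cite{U11} and by Vinyals, Elffers, Johannsen and Nordstr\"om \cite{VEJN}. The exponential bounds rest on the fact that a regular proof cannot recover a variable that it has forgotten. One way to exploit this is to replace a clause $C$ by the pair $C\vee x$, $C\vee\neg x$, neither of which can be used once $x$ is forgotten. Against caching this device has no force, since either value of $x$ turns the pair back into $C$. More generally, Example \ref{example} shows that a caching proof can afford to forget any single variable.

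We shall therefore use many forgotten variables at once. The Sauer--Shelah lemma provides a large set of variables about which some line of the refutation retains no information. Our clauses allow these variables to be joined into a long chain of implications in exponentially many ways, and the line must contain exponentially many clauses to cover them all.

Several ingredients come from earlier work. Vertices that take their values from shared variables, by way of pointers, appear in the stone formulas of \cite{AJPU} and their sparse form in \cite{VEJN}. From Urquhart \cite{U12} we take the device of attaching to each vertex a short, well dispersed list of the formula's own variables, together with a two-stage argument ending in an assignment that is critical for one vertex. Composition with a majority function is a standard way of giving an Adversary freedom; see for example \cite{AI}.

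\section{Graphs with robust paths}

\subsection{Expanders}

We use a standard consequence of the existence of explicit expanders.

\begin{lem}\label{expander}
There is an integer $a\geq1$ with the following property. For all $M\geq1$ and $0<\delta\leq1/2$, we can construct in time polynomial in $M/\delta$ a bipartite graph with $M$ vertices on each side and degree at most $\delta^{-a}$, in which any two sets of at least $\delta M$ vertices on opposite sides are joined by an edge.
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{Alon}, for all $M$ greater than some $M_0$ we can construct in polynomial time a $4$-regular graph on $M$ vertices whose nontrivial eigenvalues have absolute value at most $3.6$. Let $j$ be least with $0.9^j<\delta$, so that $j\leq8\log(1/\delta)$. Take two copies of the vertex set, and join vertices in different copies if there is a walk of length $j$ between them. The degree is at most $4^j\leq\delta^{-16}$. By the expander mixing lemma \cite{HLW}, the number of such walks between sets $A$ and $B$ is at least
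\[
4^j\left(|A||B|/M-0.9^j\sqrt{|A||B|}\right),
\]
which is positive if $|A|,|B|\geq\delta M$. For $M\leq M_0$, use the complete bipartite graph. Any $a\geq\max\{16,\log M_0\}$ will do.
\end{proof}

\subsection{The graph $G_n$}

The graph below is a version of the depth-robust graph of Erd\H{o}s, Graham and Szemer\'edi \cite{EGS}; see also Alwen, Blocki and Pietrzak \cite{ABP}. We include a proof of the property that we need.

Let $n=2^\ell$. For $0\leq i\leq\ell$, divide $[n]$ into consecutive \emph{$i$-intervals} of length $2^i$, numbered from left to right. The \emph{distance} between two $i$-intervals is the difference of their numbers. Between any two $i$-intervals at distance $1$, $2$ or $3$, place the graph of Lemma \ref{expander} with $\delta=1/4$, directing its edges from left to right. The result is a directed acyclic graph $G_n$ on $[n]$, with indegree at most
\[
\Delta=3\cdot4^a\log n .
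\]

Given $Q\subseteq[n]$, call an $i$-interval \emph{crowded} if more than a quarter of its vertices are in $Q$. A vertex $v$ is \emph{$Q$-clear} if, for every $i$, no $i$-interval at distance at most $3$ from the one containing $v$ is crowded. A $Q$-clear vertex is not in $Q$, and is $Q'$-clear for every $Q'\subseteq Q$.

\begin{lem}\label{clear}
Let $Q\subseteq[n]$.
\begin{enumerate}[\em(1)]
\item All but at most $28|Q|$ vertices are $Q$-clear.
\item If $u<v$ are $Q$-clear, then $G_n$ has a directed path from $u$ to $v$ with no vertex in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The maximal crowded intervals are disjoint, so their total length is at most $4|Q|$. A vertex that is not $Q$-clear lies within $3|I|$ places of some maximal crowded interval $I$. Each such $I$ accounts for at most $7|I|$ vertices, proving (1).

For (2), if $v-u\leq3$ there is an edge from $u$ to $v$. Otherwise, let $m$ be greatest such that the $m$-intervals containing $u$ and $v$ are at distance at least $3$. This distance is at most $5$, by the maximality of $m$. For $i\leq m$, let $I_i$ be the $i$-interval immediately to the right of the one containing $u$. We claim that at least half of the vertices in $I_i$ can be reached from $u$ by paths avoiding $Q$.

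This holds for $I_0=\{u+1\}$. Assume it for some $i<m$. Each half $J$ of $I_{i+1}$ is either $I_i$ itself, or an $i$-interval one or two places to the right of $I_i$. In the second case, fewer than a quarter of the vertices in $J$ lack an edge from the reachable part of $I_i$, and at most a quarter are in $Q$, because $u$ is $Q$-clear. So in both cases at least half of $J$ is reachable, proving the claim.

Symmetrically, let $I'$ be the $m$-interval immediately to the left of the one containing $v$. At least half of its vertices have paths to $v$ avoiding $Q$. Since $I'$ lies one, two or three places to the right of $I_m$, there is an edge from the first of these two sets of vertices to the second.
\end{proof}

\section{Constructing clause sets that are hard for caching}

\subsection{The basic construction}

Informally, each vertex $v$ of $G_n$ has two pointers. The first determines the value of $v$, by pointing to a constant or to one of the variables of the formula. The second points to a group of predecessors of $v$. The clauses say that $v$ has the value $1$ if all the vertices in this group have the value $1$, but that the vertex $n$ has the value $0$.

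Fix the constants
\[
h=300,\qquad r=2h+5,\qquad p=a+1 .
\]
The construction depends on $n$ and on integers $c\geq0$, $g\geq1$ and $b\geq2$.

A \emph{cell} is a set of $r$ variables, and a \emph{counter} is a sequence of $b-1$ cells. Each vertex has $p+c$ counters. The first $p$ form its \emph{value pointer}, and the remaining $c$ its \emph{group pointer}. All the cells are disjoint, and $Z$ is their union. Put
\[
\lambda=r(p+c)(b-1),\qquad N=|Z|=\lambda n,\qquad K=\left\lfloor\frac{n}{30r\log\lambda}\right\rfloor .
\]
We call the parameters \emph{admissible} if
\begin{equation}\label{admissible}
K\geq1,\qquad gb^c\geq\Delta,\qquad (60r\lambda\log\lambda)^a+2\leq b^{p}.
\end{equation}
Since $p=a+1$, the last condition holds for all $b$ greater than a constant depending only on $c$. From now on the parameters are assumed to be admissible.

Apply Lemma \ref{expander} with $M=N$ and $\delta=K/N$, identifying $[n]$ with a subset of one side and $Z$ with the other side. Let $\Gamma(v)\subseteq Z$ be the set of neighbours of $v$, and let $\Gamma(A)=\bigcup_{v\in A}\Gamma(v)$. Then
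\begin{equation}\label{disperse}
\Gamma(A)\cap B\neq\emptyset\quad\text{whenever } A\subseteq[n],\ B\subseteq Z,\ |A|\geq K,\ |B|\geq K .
\end{equation}
The \emph{options} of $v$ are the constants $0,1$ and the variables in $\Gamma(v)$. Since $N/K\leq60r\lambda\log\lambda$, there are at most $b^p$ options. Divide the predecessors of $v$ into at most $b^c$ \emph{groups}, each of size at most $g$; a vertex without predecessors has just one group, the empty set. Fix a map from $[b]^p$ onto the options of $v$, and a map from $[b]^c$ onto its groups.

We now say what it means for a set of literals to certify the state of a pointer.
\begin{enumerate}[(1)]
\item A \emph{certificate} that a cell has the value $\nu$ assigns $\nu$ to $h+3$ of its variables, that is, to a bare majority.
\item For a counter $(y_1,\dots,y_{b-1})$ and $j\in[b]$, a certificate for the \emph{reading} $j$ is the union of a certificate that $y_{j-1}$ has the value $1$ and a certificate that $y_j$ has the value $0$. The first is omitted if $j=1$, and the second if $j=b$.
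\item A certificate for an option or a group of $v$ is a union of certificates, one for each counter in the corresponding pointer, whose tuple of readings is mapped to that option or group.
\item A \emph{$\nu$-witness} for $v$ is either a certificate for the constant option $\nu$, or a certificate for an option $z\in\Gamma(v)$ together with the literal asserting $z=\nu$.
\end{enumerate}

\begin{defi}\label{formula}
The set $\Sigma(n,c,g,b)$ consists of the clauses $\neg\tau$, where $\tau$ is a consistent set of literals of one of the following two kinds.
\begin{enumerate}[(A)]
\item For some vertex $v$ and some group $S$ of $v$, $\tau$ is the union of a $0$-witness for $v$, a certificate for $S$, and a $1$-witness for each $u\in S$. We say that such a clause \emph{belongs to} $v$.
\item $\tau$ is a $1$-witness for the vertex $n$.
\end{enumerate}
\end{defi}

We abbreviate $\Sigma(n,c,g,b)$ as $\Sigma$ when the parameters are understood.

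\subsection{Critical assignments}

A \emph{setting} of a vertex is a pair consisting of one of its options and one of its groups. For each setting, fix readings of the counters that are mapped to this option and this group. If a counter $(y_1,\dots,y_{b-1})$ is to have the reading $j$, then the \emph{standard value} of $y_i$, and of every variable in $y_i$, is $1$ for $i<j$ and $0$ for $i\geq j$. Thus a setting of $v$ determines standard values for all the variables in the cells of $v$.

Suppose that every vertex has been given a setting. A total assignment $\alpha$ \emph{respects} the settings if, in every cell, it departs from the standard value on at most $h+2$ variables. In that case, a certificate for a cell can be true under $\alpha$ only if it certifies the standard value. Consequently, a certificate for a counter can be true only if it certifies the chosen reading. The \emph{value} of a vertex under $\alpha$ is its chosen option if this is a constant, and is $\alpha(z)$ if the option is a variable $z$. If a $\nu$-witness for $v$ is true under $\alpha$, then $v$ has the value $\nu$.

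\begin{lem}\label{critical}
Let $\pi$ be a directed path in $G_n$ from $w$ to $n$, and let $\alpha$ respect a choice of settings. Suppose that the vertices with value $0$ are exactly those on $\pi$, and that the chosen group of each vertex on $\pi$ other than $w$ contains its predecessor on $\pi$. Then every clause of $\Sigma$ falsified by $\alpha$ belongs to $w$.
\end{lem}

\begin{proof}
No clause of kind (B) is falsified, since $n$ has the value $0$. If a clause belonging to $v$ is falsified, then $v$ has the value $0$, while every vertex in its chosen group has the value $1$. So $v$ is on $\pi$ and has no predecessor on $\pi$.
\end{proof}

For a directed path $\pi$ ending at $n$, define the \emph{$\pi$-setting} of a vertex $v$ as follows. Its option is $0$ if $v$ is on $\pi$, and $1$ otherwise. Its group is the one containing the predecessor of $v$ on $\pi$, if there is such a predecessor, and is a fixed default group otherwise.

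\subsection{Two combinatorial lemmas}

A family of total assignments \emph{shatters} a set of variables $R$ if every assignment to $R$ is a restriction of a member of the family. The Sauer--Shelah lemma \cite{Sauer,Shelah} states that a family of more than $\sum_{j<m}\binom Nj$ total assignments to $N$ variables shatters some set of $m$ variables.

\begin{lem}\label{shatter}
Any family of at least $2^{n/2}$ total assignments to $Z$ shatters a set of $3K$ variables, no two of which are in the same cell.
\end{lem}

\begin{proof}
Let $m=3rK$ and $m_0=n/(10\log\lambda)$, so that $m\leq m_0\leq N$. Since $\lambda\geq r$, we have $10e\log\lambda\leq\lambda$, and so
\[
\sum_{j<m}\binom Nj\leq\left(\frac{eN}{m_0}\right)^{m_0}=(10e\lambda\log\lambda)^{m_0}\leq\lambda^{2m_0}=2^{n/5}.
\]
Hence the family shatters a set of $3rK$ variables. This set meets at least $3K$ cells, and every subset of it is shattered.
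\end{proof}

The second lemma is a familiar closure argument for expanders.

\begin{lem}\label{match}
Let $R\subseteq Z$ with $|R|=3K$. There is a set $E$ of fewer than $K$ vertices such that, for any distinct vertices $v_1,\dots,v_K$ outside $E$, there are distinct variables $z_1,\dots,z_K\in R$ with $z_i\in\Gamma(v_i)$.
\end{lem}

\begin{proof}
Choose $E$ maximal under inclusion subject to $|E|\leq2K$ and $|\Gamma(E)\cap R|\leq|E|$; the empty set satisfies both conditions. If $|E|\geq K$, then by (\ref{disperse}) fewer than $K$ elements of $R$ lie outside $\Gamma(E)$. This gives $|\Gamma(E)\cap R|>2K$, a contradiction. So $|E|<K$.

Let $A$ be a nonempty set of at most $K$ vertices outside $E$. By maximality, $|\Gamma(A\cup E)\cap R|>|A|+|E|$, and therefore $|\Gamma(A)\cap R|>|A|$. The lemma follows from Hall's theorem.
\end{proof}

\section{Separating caching from resolution}

\subsection{The upper bound}

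\begin{lem}\label{upper}
There is an absolute constant $\kappa$ such that, with $t=c+p(g+1)$, the set $\Sigma(n,c,g,b)$ has at most $n(\kappa b)^t$ clauses, all of width at most $\kappa t$. It has a resolution refutation of size at most $n(\kappa b)^t$ and width at most $\kappa t$.
\end{lem}

\begin{proof}
A clause is determined by its kind, a vertex, and certificates for at most $t$ counters. Each counter has $O(b)$ certificates, all of bounded size. This gives the bounds on the clauses.

Following \cite{Pudlak}, we describe the refutation as a procedure that queries variables and keeps a \emph{record} of some of the answers. A variable that is currently in the record is looked up there. Any other variable may be queried, even if it was queried earlier.

To read a counter, query the cells $y_1,y_2,\dots$ in turn. If $y_j$ has majority $1$, retain a certificate of this, discard the certificate for $y_{j-1}$, and continue. If $y_j$ has majority $0$, retain a certificate of this and stop. Whether we stop in this way or run out of cells, we finish with a certificate for some reading. To read a vertex, read the counters of its value pointer, and then query the resulting option if it is a variable. This produces a $0$-witness or a $1$-witness.

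The procedure begins by reading the vertex $n$. If it finds a $1$-witness, it has falsified a clause of kind (B). Otherwise it enters stage $n$. At the start of stage $v$, the record is a $0$-witness for $v$. The procedure reads the group pointer of $v$, obtaining a group $S$, and then reads the vertices of $S$ in turn. If it finds a $0$-witness for some $u\in S$, it discards everything else and enters stage $u<v$. If it finds only $1$-witnesses, it has falsified a clause belonging to $v$.

A state of the procedure is determined by $v$, by the progress made on each of at most $t$ counters, and by the values found for at most $g+1$ options. The progress on a counter consists of a position, an assignment to part of two adjacent cells, and an indication of whether the reading has begun or finished. So there are at most $n(\kappa b)^t$ states, for suitable $\kappa$, and every record has at most $\kappa t$ literals. The graph of reachable states is acyclic.

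Working backwards through this graph, we derive a subclause of $\neg\tau$ for each state with record $\tau$. At a final state, this is a clause of $\Sigma$. At a state that queries $x$, the two successors supply subclauses of $\neg\tau\vee x$ and $\neg\tau\vee\neg x$; either one of them is already a subclause of $\neg\tau$, or their resolvent is. At any other state, the clause of the successor serves. Each state contributes at most one clause, and the initial state yields $\Lambda$.
\end{proof}

\subsection{The Adversary}

Fix a caching refutation of $\Sigma$, and consider the game of Section \ref{game}. The Adversary maintains a set $Q$ of \emph{fixed} vertices, and a directed path $\pi$ from the greatest $Q$-clear vertex to $n$. Initially $Q=\emptyset$ and $\pi$ consists of the vertex $n$ alone. Suppose that the Prover queries a variable in a cell $y$ of a vertex $v$.
\begin{enumerate}[(1)]
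\item If fewer than $h$ variables of $y$ have been queried before, the Adversary may give either answer. Such an answer is called \emph{free}.
\item Otherwise, if $v\notin Q$, the Adversary first fixes $v$, as follows. Let $w$ be the first vertex of $\pi$, and $w'$ the greatest $(Q\cup\{v\})$-clear vertex. Then $w'$ is $Q$-clear, so $w'\leq w$. If $w'<w$, he extends $\pi$ backwards by a path from $w'$ to $w$ avoiding $Q$, using Lemma \ref{clear}. He then adds $v$ to $Q$.

With $v$ now in $Q$, he answers with the standard value of $y$ in the $\pi$-setting of $v$.
\end{enumerate}
The paths in (2) are chosen by a fixed rule, so that a play is determined by its free answers. We stop the play immediately after it has produced $3n$ free answers.

A vertex is fixed only after one of its cells has received $h$ free answers. Hence, throughout the play,
\[
|Q|\leq3n/h=n/100 .
\]
The same bound applies to the set $Q\cup\{v\}$ in rule (2), so $w'$ exists by Lemma \ref{clear}.

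\begin{lem}\label{adversary}
At any position $(i,\rho)$ of such a play, with current data $Q$ and $\pi$, the following hold.
\begin{enumerate}[\em(1)]
\item If $\pi'$ extends $\pi$ backwards by vertices outside $Q$, then every vertex in $Q$ has the same $\pi'$-setting as $\pi$-setting.
\item In each cell of a vertex outside $Q$, $\rho$ assigns at most $h$ variables. In each cell of a vertex in $Q$, $\rho$ departs from the standard value in the $\pi$-setting on at most $h$ variables.
\item $\Lambda\notin\Theta_i$. Consequently, every play continues until there have been $3n$ free answers.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the first vertex of $\pi$. It is $Q$-clear, so $w\notin Q$. In passing from $\pi$ to $\pi'$, only $w$ and the new vertices can change their settings, which proves (1). It follows that the setting of a vertex never changes once the vertex has been fixed. Part (2) is then immediate from the rules.

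Suppose that $\Lambda\in\Theta_i$. By Lemma \ref{position}, $\rho$ falsifies a clause $C\in\Sigma$. Extend $\rho$ to a total assignment using the standard values in the $\pi$-settings. By (2), this assignment respects those settings, so $C$ belongs to $w$ by Lemma \ref{critical}. But then $C$ contains $h+3$ variables from one cell of $w$, whereas $\rho$ assigns at most $h$ of them. This proves the first statement in (3). The second follows because the line number decreases at every move.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lower}
Every caching refutation of $\Sigma(n,c,g,b)$ has size at least $2^{K/r}$.
\end{lem}

\begin{proof}
Since $K/r\leq n/2$, we may assume that the refutation has size at most $2^{n/2}$. Every line is nonempty, so there are at most $2^{n/2}$ lines. We shall find a single line with at least $2^{K/r}$ clauses.

In the first stage of the proof, we find a line at which many variables have been forgotten. By Lemma \ref{adversary}, the Adversary has $2^{3n}$ different plays. Any two of them end with inconsistent assignments, since they first differ by giving opposite answers to the same query. A directed path in $G_n$ is determined by its set of vertices, so there are at most $4^n$ pairs $(Q,\pi)$. Hence at least $2^{3n}/(4^n\,2^{n/2})=2^{n/2}$ plays end at the same line $\Theta$, with the same set $Q$ and the same path $\pi$. Let $X$ be the set of final assignments of these plays.

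For $\rho\in X$, let $\rho^0$ be the total assignment that extends $\rho$ by zeros. These total assignments are distinct. By Lemma \ref{shatter}, they shatter a set $R$ of $3K$ variables containing at most one variable from each cell. Let $E$ be the set of vertices given by Lemma \ref{match} for $R$.

In the second stage, we arrange variables from $R$ along a path. Put $Q^*=Q\cup E$. Since $K\leq n/100$, we have $|Q^*|\leq n/50$, and so by Lemma \ref{clear} at least $22n/50\geq K$ vertices are $Q^*$-clear. Joining each of these to the next gives a directed path that avoids $Q^*$ and ends at a $Q^*$-clear vertex. Let $v_1,\dots,v_K$ be the last $K$ vertices of this path.

The vertex $v_K$ is $Q$-clear, and the first vertex $w$ of $\pi$ is the greatest $Q$-clear vertex. So either $v_K=w$, or there is a path from $v_K$ to $w$ avoiding $Q$. In this way we obtain a path
\[
\pi^*=(v_1,\dots,v_K,\dots,n)
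\]
that extends $\pi$ backwards by vertices outside $Q$. By the choice of $E$, there are distinct variables $z_1,\dots,z_K\in R$ with $z_i\in\Gamma(v_i)$.

Give every vertex its $\pi^*$-setting, except that $v_i$ is given the option $z_i$ in place of $0$, for $i=1,\dots,K$. For the rest of the proof, standard values refer to these settings. No $v_i$ is in $Q$, so the vertices in $Q$ retain their $\pi$-settings. By Lemma \ref{adversary}, every $\rho\in X$ departs from the standard values on at most $h$ variables in each cell.

For each $i$, choose a cell $Y_i$ in the first counter of $v_i$ that is involved in every certificate for the chosen reading of that counter. (If the reading is $j$, take the cell numbered $\min\{j,b-1\}$.) Let
\[
F=(Y_1\setminus R)\times\dots\times(Y_K\setminus R).
\]
For $f=(f_1,\dots,f_K)\in F$, define a total assignment $\beta_f$ as follows. It gives the value $0$ to the variables in $R$, the opposite of the standard value to $f_1,\dots,f_K$, and the standard value to every other variable in $Z$.

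\medskip\noindent
\emph{Claim. If $\beta_f$ falsifies $D\in\Theta$, then for every $i\in[K]$, the clause $D$ contains a literal on a variable in $Y_i\setminus R$ that is false when this variable takes its standard value.}
\medskip

To prove the claim, fix $i$. Since $R$ is shattered, there is a $\rho\in X$ such that $\rho^0(z_j)=1$ for $j<i$ and $\rho^0(z_j)=0$ for $j\geq i$. Let $\alpha=\beta_f[\rho]$. Because $\beta_f$ is zero on $R$, the assignment $\alpha$ agrees with $\rho^0$ on $R$.

In any cell, $\alpha$ departs from the standard value on at most $h$ variables assigned by $\rho$, at most one variable in $R$, and at most one of $f_1,\dots,f_K$. So $\alpha$ respects the settings. Under $\alpha$, the vertices with value $0$ are exactly those on the part of $\pi^*$ from $v_i$ to $n$. By Lemma \ref{critical}, every clause of $\Sigma$ falsified by $\alpha$ belongs to $v_i$.

By Lemma \ref{position}, there is such a clause $C$ whose literals not assigned by $\rho$ all lie in $D$. The clause $C$ contains the negations of the literals in a certificate for the first counter of $v_i$. This certificate is true under $\alpha$, so it certifies the chosen reading. Hence $C$ contains $h+3$ literals on variables in $Y_i$, each of them false under the standard value. At most $h$ of these variables are assigned by $\rho$, since $v_i\notin Q$, and at most one is in $R$. Any of the remaining literals is as required, and the claim is proved.

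It remains to count the clauses of $\Theta$. Suppose that $D\in\Theta$ is falsified by some $\beta_f$, and for each $i$ let $x_i\in Y_i\setminus R$ be a variable supplied by the claim. If $f'\in F$ and $f'_i=x_i$ for some $i$, then $\beta_{f'}$ satisfies $D$. So the fraction of elements $f'\in F$ for which $\beta_{f'}$ falsifies $D$ is at most
\[
\prod_{i=1}^K\left(1-\frac1{|Y_i\setminus R|}\right)\leq\left(1-\frac1r\right)^K\leq2^{-K/r}.
\]
But $\Theta$ is contradictory, so every $\beta_{f'}$ falsifies one of its clauses. Therefore $|\Theta|\geq2^{K/r}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}[\em(1)]
\item For every $\epsilon>0$ there is a constant $k$ such that, for infinitely many $L$, there is a set of at most $L$ clauses of width at most $k$ with the following properties. It has a resolution refutation of size at most $L$ and width at most $k$, but every caching refutation of it has size at least $2^{L/\log^{1+\epsilon}L}$.
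\item For infinitely many $N$, there is a set of $N^{O(1)}$ clauses in $N$ variables with the following properties. It has a resolution refutation of size $N^{O(1)}$ and width $O(\log N)$, but every caching refutation of it has size $2^{\Omega(N)}$.
\end{enumerate}
Both families can be constructed in polynomial time.
\end{thm}

\begin{proof}
Let $n$ range over sufficiently large powers of two, and recall that $\Delta=\Theta(\log n)$.

For (1), take $c=\lceil4p/\epsilon\rceil$, $g=1$ and $b=\lceil\Delta^{1/c}\rceil$. These parameters satisfy (\ref{admissible}) for large $n$, and $t=c+2p$ is a constant. Put $k=\lceil\kappa t\rceil$ and $L=\lceil n(\kappa b)^t\rceil$. Then
\[
n\leq L=O\big(n\Delta^{1+2p/c}\big)=O\big(n\log^{1+\epsilon/2}n\big),
\]
and the upper bounds follow from Lemma \ref{upper}. Since $\lambda=O(\log n)$, we have $K=\Omega(n/\log\log n)$. On the other hand, $L/\log^{1+\epsilon}L=O(n/\log^{\epsilon/2}n)$, which is less than $K/r$ for large $n$. The lower bound follows from Lemma \ref{lower}.

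For (2), take $c=0$ and $g=\Delta$, and let $b$ be a constant large enough for the last condition in (\ref{admissible}). Then $\lambda$ is a constant, so $N=\Theta(n)$ and $K=\Theta(n)$, while $t=O(\log n)$. Apply Lemmas \ref{upper} and \ref{lower} again.

The graphs of Lemma \ref{expander} are constructible in polynomial time, and the clauses can be listed directly from Definition \ref{formula}.
\end{proof}

Combining this with Theorem \ref{bips} settles the relation between the two systems.

\begin{cor}
Neither of resolution and $\CCWS$ polynomially simulates the other, and the separation is exponential in both directions.
\end{cor}

Neither bound in Theorem \ref{main} can be improved by much. In the first part, Theorem \ref{biw} shows that the power $1+\epsilon$ of the logarithm cannot be replaced by any power less than $1$. In the second part, exhaustive search gives a caching refutation of size $2^{O(N)}$. The examples in the first part are also easy for a concrete algorithm, since clause learning with random decisions and frequent restarts refutes any set of clauses having a bounded-width refutation in polynomial time, with high probability \cite{AFT}. No choice of branching heuristic or caching policy allows the procedures of Example \ref{example} to do the same.

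\end{document}
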